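\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\epsilon{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\up}[1]{\lceil #1 \rceil}
\newcommand{\dn}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
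\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\ulim}{ulim}
\DeclareMathOperator{\fjn}{fjn}
\DeclareMathOperator{\FJN}{FJN}
\DeclareMathOperator{\thr}{thr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{propdef}[thm]{Proposition-Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\title[Ascending chain condition for $F$-jumping numbers]{Ascending chain condition for $F$-jumping numbers on a fixed normal germ}
\author{Claude}
\date{Autonomous unpublished manuscript}

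\begin{document}

\begin{abstract}
We prove that the $F$-jumping numbers of all ideals with respect to a fixed ideal satisfy the ascending chain condition on every log $\Q$-Gorenstein germ, and more generally on every germ whose anti-log canonical algebra is finitely generated. This removes the assumptions on the index, on the test ideal and on the fixed ideal from a theorem of Sato. We also show that the statement is false for general normal germs. For a surface singularity with algebraically closed residue field whose resolution graph is a tree, it holds if and only if the germ is log $\Q$-Gorenstein.
\end{abstract}

\maketitle

\section{Introduction}

Log canonical thresholds in characteristic zero satisfy the ascending chain condition in each dimension. This was predicted by Shokurov, and proved by de Fernex, Ein and Musta\c{t}\u{a} for smooth varieties (\cite{dFEM}) and by Hacon, M\textsuperscript{c}Kernan and Xu in general (\cite{HMX}).

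This paper concerns the corresponding problem for jumping numbers of test ideals. By a \emph{pair} $(R,\D)$ we mean an $F$-finite Noetherian normal local ring $(R,\m)$ of characteristic $p>0$ together with an effective $\Q$-Weil divisor $\D$ on $X=\Spec R$. For ideals $I \subseteq R$ and $\fa \subsetneq R$, put
\[
\fjn^I(R,\D;\fa):=\inf\{t \ge 0 \mid \tau(R,\D,\fa^t) \subseteq I\} \in [0,\infty],
\]
and let $\FJN^I(R,\D) \subseteq \R$ be the set of finite values obtained as $\fa$ varies. For a strongly $F$-regular pair and $I=\m$, these numbers are the $F$-pure thresholds.

Sato proved in \cite[Main Theorem]{Sat1} that $\FJN^I(R,\D)$ satisfies the ascending chain condition under four assumptions:
\begin{enumerate}
\item[(a)] $K_X+\D$ is $\Q$-Cartier,
\item[(b)] its index is prime to $p$,
\item[(c)] $\tau(R,\D)$ is $\m$-primary or trivial, and
\item[(d)] $I$ is $\m$-primary.
\end{enumerate}
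This settled a conjecture of Blickle, Musta\c{t}\u{a} and Smith (\cite[Conjecture 4.4]{BMS}). In \cite{Sat2}, he obtained the ascending chain condition for $F$-pure thresholds on sharply $F$-pure pairs of bounded embedding dimension with $(p^e-1)(K_X+\D)$ Cartier for a fixed $e$. That theorem does not treat pairs which are not $F$-pure, nor ideals $I \neq \m$. One is led to the following question.

\begin{ques}\label{intro ques}
Does $\FJN^I(R,\D)$ satisfy the ascending chain condition for every pair $(R,\D)$ and every ideal $I$?
\end{ques}

We show that (b), (c) and (d) are unnecessary and that (a) can be weakened.

\begin{mainthm}[Theorem \ref{main}]
Let $(R,\D)$ be a pair such that the $R$-algebra $\bigoplus_{j \ge 0} R(\dn{-j(K_X+\D)})$ is finitely generated. This holds, for example, if $K_X+\D$ is $\Q$-Cartier of any index. Then for every ideal $I \subseteq R$, the set $\FJN^I(R,\D)$ satisfies the ascending chain condition and its closure is contained in $\Q$. The same is true of $\bigcup_{I \supseteq \m^\ell}\FJN^I(R,\D)$ for every integer $\ell \ge 1$.
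\end{mainthm}

When the index is bounded and prime to $p$, the germ may vary too.

\begin{thm}[Theorem \ref{uniform}]\label{intro uniform}
Fix a prime $p$ and integers $e,\ell \ge 1$. The set of all numbers $\fjn^I(R,\D;\fa)$, where $(R,\D)$ is a pair of characteristic $p$ and embedding dimension at most $\ell$ with $(p^e-1)(K_X+\D)$ Cartier, $I \supseteq \m^\ell$ and $\fa \subsetneq R$, satisfies the ascending chain condition. Its closure is contained in $\Q$.
\end{thm}

Here the embedding dimension cannot be replaced by the dimension (Example \ref{veronese}).

On the other hand, assumption (a) cannot simply be dropped. The answer to Question \ref{intro ques} is negative in every characteristic, already for cones over curves with $\D=0$ (Example \ref{cone}). This is a case of the following converse to the main theorem, in which $\pi^*$ denotes Mumford's numerical pullback.

\begin{thm}[Theorem \ref{surface}, Corollary \ref{tree}]\label{intro surface}
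Let $(R,\D)$ be a two-dimensional pair with algebraically closed residue field, and let $\pi:Y \to X$ be a log resolution.
\begin{enumerate}
\item If $\pi^*(K_X+\D)|_C \not\sim_\Q 0$ for some exceptional curve $C$, then there are an $\m$-primary ideal $I$ and elements $f_1,f_2,\ldots \in \m$ such that the numbers $\fjn^I(R,\D;(f_n))$ are strictly increasing.
\item Suppose that the dual graph of the exceptional divisor is a tree. Then $\FJN^I(R,\D)$ satisfies the ascending chain condition for every $\m$-primary ideal $I$ if and only if $K_X+\D$ is $\Q$-Cartier.
\end{enumerate}
\end{thm}

A different pathology of non-$\Q$-Gorenstein rings, the irrationality of $F$-jumping numbers of a single ideal in dimension at least three, was found by Ajit (\cite{Aji}).

For the positive results, we attach a threshold $\thr(\cD)$ to a \emph{Cartier datum} $\cD$, which consists of a module with a $p^{-e}$-linear operator, two submodules and an ideal (Definition \ref{datum}). No normality or $F$-finiteness is required, so every sequence of data of bounded size has an ultraproduct limit of the same kind. Such limits were used for thresholds in \cite{dFM}, \cite{BMS} and \cite{Sat1}. The key statement is an analogue of the $\m$-adic semicontinuity used in \cite{dFEM}.

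\begin{thm}[Theorem \ref{semicont}]\label{intro key}
Let $\cD_\infty$ be the limit of a sequence $\{\cD_i\}$ of Cartier data of fixed level and bounded size. Then $\thr(\cD_i) \ge \thr(\cD_\infty)$ for all $i$ in a member of the ultrafilter.
\end{thm}

On the limit, the iterated images of a certain operator stabilize. This gives one step of stabilization on $\cD_i$, modulo a high power of the maximal ideal. Nakayama's lemma then shows that the error does not grow under further iteration. This argument replaces Condition $(\star)$ of \cite{Sat1}, and we do not use the main theorems of \cite{Sat1} and \cite{Sat2}. To reach the main theorem we apply it over the anti-log canonical algebra. The idea of passing to this algebra is taken from Chiecchio, Enescu, Miller and Schwede (\cite{CEMS}), who used it to prove that the $F$-jumping numbers of a single ideal are discrete and rational.

For Theorem \ref{intro surface}, we restrict the trace map to $C$ and obtain an infinite sequence of matrices depending linearly on a function $f$. Using B\'ezout's theorem, we find for every $n$ a function for which the product of these matrices kills a fixed vector for the first time at step $n+1$.

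\section{Preliminaries}

We write $p^{-e}$-linear maps as additive maps, omitting the symbol $F^e_*$. If $\fb$ is an ideal generated by $\mu$ elements in a ring of characteristic $p$ and $Q$ is a power of $p$, the pigeonhole principle gives
\begin{equation}\label{pigeon}
\fb^{iQ+j}=(\fb^i)^{[Q]}\,\fb^j \qquad (i \ge 0,\ j \ge \mu Q).
\end{equation}

\subsection{Test ideals}

Let $R$ be an $F$-finite Noetherian normal local ring and $X=\Spec R$. For a $\Q$-divisor $D$, we write $R(D)=R(\dn{D})$ for the module of rational functions $g$ with $\Div g+D \ge 0$, and $\{D\}=D-\dn{D}$. Fix a canonical divisor $K_X$. The trace of Frobenius on $R(K_X)$ extends to a non-zero additive map $\Tr$ on the fraction field such that $\Tr(x^py)=x\Tr(y)$ and
\begin{equation}\label{trace}
\Tr^n(R(K_X+p^nD)) \subseteq R(K_X+D)
\end{equation}
for every integral divisor $D$. By duality, the elements of $\Hom_R(F^n_*R(\up{(p^n-1)\D}),R)$ are the maps $\Tr^n(g\,\cdot)$ with $g \in R(-(p^n-1)(K_X+\D))$ (see \cite[Section 3]{Sch1}).

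For $\D \ge 0$, $\fa \neq 0$ and $t \ge 0$, the \emph{test ideal} $\tau(R,\D,\fa^t)$ is the smallest non-zero ideal $J$ with $\varphi(\fa^{\up{t(p^n-1)}}J) \subseteq J$ for all $n$ and all these maps $\varphi$. It exists and commutes with localization (\cite[Theorem 6.3]{Sch2}, \cite[Section 2]{CEMS}). For $\fa=0$ it is defined to be zero, so that $\fjn^I(R,\D;0)=0$. We use the following standard description (cf.\ \cite[Section 2]{CEMS}), which needs no $\Q$-Cartier assumption.

\begin{propdef}\label{formula}
Let $\G$ be a $\Q$-divisor on $X$, $\fa \neq 0$ an ideal and $t \ge 0$. There is a non-zero $c_0 \in R$ such that
\[
\tau(\G,\fa^t):=\sum_{n \ge n_0}\Tr^n\bigl(c\,\fa^{\up{tp^n}}R(-p^n\G)\bigr)
\]
is independent of $n_0 \ge 0$ and of $0 \neq c \in c_0R$. If $\G=K_X+\D$ with $\D \ge 0$, then $\tau(\G,\fa^t)=\tau(R,\D,\fa^t)$. We write $\tau(\G)$ when $\fa=R$.
\end{propdef}

\begin{proof}
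Adding $\Div g$ to $\G$ multiplies the sum by $g$. We may therefore assume that $\D:=\G-K_X \ge 0$. Take $c_0=c_1c_2$ with $0 \ne c_1 \in \tau(R,\D,\fa^t)$ and $0 \ne c_2 \in R \cap R(\G)$. Since $c_2R(-p^n\G) \subseteq R(-(p^n-1)\G)$, every summand lies in $\tau(R,\D,\fa^t)$. Conversely, let $J_n$ be the $n$-th summand. For $g \in R(-(p^j-1)\G)$ we have $\Tr^j(g\,\fa^{\up{t(p^j-1)}}J_n) \subseteq J_{n+j}$. The sum is non-zero, so it contains the test ideal by minimality.
\end{proof}

\begin{lem}\label{test basic}
With the notation above, the following hold.
\begin{enumerate}
\item $\tau(\G+\Div g,\fa^t)=g\,\tau(\G,\fa^t)$, and $\tau(\G',\fa^t) \subseteq \tau(\G,\fa^t)$ if $\G' \ge \G$. For $0 \neq f \in R$, we have $\tau(\G,f^{t+1})=f\,\tau(\G,f^t)$.
\item $\Tr(\tau(p\G,\fa^{pt}))=\tau(\G,\fa^t)$.
\item The modules $\Tr^n(\fa^{\up{tp^n}}\tau(p^n\G))$ increase with $n$, and their union is $\tau(\G,\fa^t)$.
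\item $\tau(R,\{\G\})\cdot R(K_X-\dn{\G}) \subseteq \tau(\G) \subseteq R(K_X-\dn{\G})$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertions (1) and (2), and the inclusion $\fa^{\up{t}}\tau(\G) \subseteq \tau(\G,\fa^t)$, follow from the formula by using the same $c$ on both sides. Together with (2), this inclusion shows that the modules in (3) lie in $\tau(\G,\fa^t)$. They increase because $\tau(p^n\G)=\Tr(\tau(p^{n+1}\G))$. If $c$ is chosen in $\tau(0)$, then $cR(-p^n\G) \subseteq \tau(p^n\G)$ by (1). This proves (3).

If $0 \ne g \in R(K_X-\dn{\G})$, then $g\,\tau(R,\{\G\})=\tau(K_X+\{\G\}+\Div g) \subseteq \tau(\G)$. The second inclusion in (4) follows from \eqref{trace} by choosing $c$ in $R(K_X)$.
\end{proof}

\subsection{Ultraproduct}\label{ultra}

Fix a non-principal ultrafilter $\U$ on $\N$. A statement holds for \emph{almost all} $i$ if the set of such $i$ belongs to $\U$. We write $\ulim$ for ultraproducts and $\lim_\U$ for the limit of a bounded real sequence along $\U$.

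Let $(R_i,\m_i)$ be Noetherian local rings with $\emb(R_i) \le \ell$, and let $L_i$ be an $R_i$-module generated by $\ell$ elements. Put
\[
R_\infty:=\ulim R_i\Big/\bigcap_j \ulim \m_i^j, \qquad L_\infty:=\ulim L_i\Big/\bigcap_j \ulim (\m_i^jL_i).
\]
The \emph{cataproduct} $R_\infty$ is a complete Noetherian local ring (\cite[Section 8.1]{Scho}). Its maximal ideal $\m_\infty$ and the module $L_\infty$ are each generated by $\ell$ elements. For submodules $U_i \subseteq L_i$, let $[U_i] \subseteq L_\infty$ be the image of $\ulim U_i$. We use the same notation for ideals. This operation commutes with finite sums.

\begin{lem}\label{ultra basic}
Let $U_i,U_i' \subseteq L_i$ be submodules and $\fb_i \subseteq R_i$ ideals.
\begin{enumerate}
\item $[U_i] \subseteq [U_i']$ if and only if, for each $j$, we have $U_i \subseteq U_i'+\m_i^jL_i$ for almost all $i$.
\item $[\fb_iU_i]=[\fb_i][U_i]$.
\end{enumerate}
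\end{lem}

\begin{proof}
If the $\fb_i$ have a bounded number of generators, (2) is clear. In particular $[\m_i^jL_i]=\m_\infty^jL_\infty$, and $L_\infty/\m_\infty^jL_\infty=\ulim (L_i/\m_i^jL_i)$. Thus the condition in (1) for a given $j$ says that $[U_i] \subseteq [U_i']+\m_\infty^jL_\infty$, and (1) follows from Krull's intersection theorem.

In general, by lifting generators of $[\fb_i]$, we find ideals $\fb_i' \subseteq \fb_i$ with a bounded number of generators and $[\fb_i']=[\fb_i]$. Applying (1) first to $R_i$ and then to $L_i$, we get $[\fb_iU_i]=[\fb_i'U_i]=[\fb_i][U_i]$.
\end{proof}

\section{Thresholds of Cartier data}

In this section, we define Cartier data and show that their thresholds are rational.

\begin{defn}\label{datum}
Let $q=p^e$ with $e \ge 1$. A \emph{Cartier datum of level $q$} is a tuple $\cD=(R,L,\kappa,M,N,\fa)$ consisting of
\begin{itemize}
\item a Noetherian local ring $(R,\m)$ of characteristic $p$ and an ideal $\fa \subseteq \m$,
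\item a finitely generated $R$-module $L$ and an additive map $\kappa:L \to L$ such that $\kappa(x^qy)=x\kappa(y)$ for $x \in R$ and $y \in L$, and
\item submodules $M,N \subseteq L$ such that $\kappa(M)=M$ and $L/N$ has finite length.
\end{itemize}
It has \emph{size at most $\ell$} if $\m$ and $L$ are each generated by $\ell$ elements and $\m^\ell L \subseteq N$. For $t \ge 0$ we set
\[
T(t):=\bigcup_{n \ge 0}\kappa^n(\fa^{\up{tq^n}}M), \qquad \thr(\cD):=\inf\{t \ge 0 \mid T(t) \subseteq N\}.
\]
We write $\thr(\cD;\fb)$ for the threshold obtained by replacing $\fa$ with $\fb$.
\end{defn}

The size does not bound the number of generators of $M$ or of $\fa$. For a submodule $U \subseteq L$, the image $\kappa(U)$ is a submodule, and $\kappa(\fb^{[q]}U)=\fb\,\kappa(U)$ for every ideal $\fb$. Since $\kappa(M)=M$, the union defining $T(t)$ is increasing. Hence $T(t)$ is a submodule of $M$, and it does not change when $(\kappa,q)$ is replaced by $(\kappa^j,q^j)$. It decreases as $t$ grows.

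For the rest of the section, let $\cD$ have size at most $\ell$, and let $\fa$ be generated by $\mu \ge 1$ elements. The definition and \eqref{pigeon} give
\begin{equation}\label{rules}
\kappa(T(qt))=T(t) \quad (t \ge 0), \qquad T(t+1)=\fa\,T(t) \quad (t \ge \mu),
\end{equation}
and
\begin{equation}\label{deep}
\kappa^n(\m^{2\ell q^n}L) \subseteq \m^\ell L \subseteq N.
\end{equation}
Thus $\nu_n(\fa):=\min\{\nu \ge 0 \mid \kappa^n(\fa^\nu M) \subseteq N\}$ is at most $2\ell q^n$, and $\thr(\cD) \le 2\ell$.

\begin{lem}\label{approx}
The following hold for all $n \ge 0$ and $j \ge 1$.
\begin{enumerate}
\item $|\thr(\cD)-\nu_n(\fa)/q^n| \le \mu/q^n$.
\item $\thr(\cD) \le \thr(\cD;\fa+\m^j) \le \thr(\cD)+2\ell/j$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\nu=\nu_n(\fa)$. If $0 \le t \le (\nu-1)/q^n$, then $T(t) \not\subseteq N$. By \eqref{pigeon}, we have $\kappa^{n+i}(\fa^{(\nu+\mu)q^i}M) \subseteq \kappa^n(\fa^\nu M) \subseteq N$ for all $i \ge 0$, so $T((\nu+\mu)/q^n) \subseteq N$. This proves (1).

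Since $(\fa+\m^j)^{\nu+\nu'} \subseteq \fa^\nu+\m^{j\nu'}$, it follows from \eqref{deep} that $\nu_n(\fa) \le \nu_n(\fa+\m^j) \le \nu_n(\fa)+\up{2\ell q^n/j}$. Dividing by $q^n$ and using (1), we obtain (2).
\end{proof}

The next proposition is a form of the Hartshorne--Speiser--Lyubeznik--Gabber stabilization theorem (\cite[Lemma 13.1]{Gab}, see also \cite{BB}, \cite{Bli}). We include Gabber's argument, since our rings need not be $F$-finite.

\begin{prop}\label{stable}
Let $s>\mu$ satisfy $(q-1)s \in \Z$, and put $\psi(U):=\kappa(\fa^{(q-1)s}U)$ for submodules $U \subseteq M$. Then the descending chain $\{\psi^n(M)\}_n$ stabilizes, and its stable value is $T(s-\epsilon)$ for all $0<\epsilon \ll 1$.
\end{prop}

\begin{proof}
Put $U_n=\psi^n(M)$. If $xU_n \subseteq U_{n+1}$, then $xU_{n+1}=\psi(x^qU_n) \subseteq U_{n+2}$. So the annihilators of $U_n/U_{n+1}$ increase, and they equal a fixed ideal $\fb$ for $n \ge n_0$. For $x \in \fb$ we have $x^2U_{n_0} \subseteq U_n$ for all $n \ge n_0$, because by induction
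\[
x^2U_{n_0} \subseteq xU_{n_0+1}=\psi(x^qU_{n_0}) \subseteq \psi(U_n)=U_{n+1}.
\]
Suppose that $\fb \ne R$, and let $\fp$ be a minimal prime of $\fb$. Then $(U_{n_0}/U_n)_\fp$ has length bounded independently of $n$, although $(U_n/U_{n+1})_\fp \neq 0$ for all $n \ge n_0$. This is absurd, so the chain stabilizes.

By \eqref{rules}, we have $\psi(T(s-\delta))=T(s-\delta/q)$ for $0 \le \delta \le s-\mu$. Therefore
\[
T\Bigl(s-\frac{s-\mu}{q^n}\Bigr)=\psi^n(T(\mu)) \subseteq U_n \subseteq \kappa^n(\fa^{(q^n-1)s}M) \subseteq T\Bigl(s-\frac{s}{q^n}\Bigr)
\]
for every $n$. As $T$ is monotone, the second assertion follows.
\end{proof}

We deduce rationality by a variant of the argument in \cite{BMS}, \cite{KLZ} and \cite{BSTZ}. Related results appear in \cite{ST2} for test ideals and in \cite{Tak} for $F$-pure Cartier modules.

\begin{prop}\label{rational}
The number $\thr(\cD)$ is rational.
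\end{prop}

\begin{proof}
Let $B$ be the set of $t>0$ such that $T$ is not constant on any neighborhood of $t$. It is closed in $\R_{>0}$, and it contains $\thr(\cD)$ unless $\thr(\cD)=0$. Since $M$ is Noetherian, for every $t$ the function $T$ is constant on some interval $(t,t+\epsilon)$. Hence $B$ is countable. If $t>0$ is rational, then $T$ is also constant on some interval $(t-\epsilon,t)$. To see this, replace $\kappa$ by a power so that $s=qt$ is as in Proposition \ref{stable}, and use \eqref{rules}.

It follows that the image $\overline{B}$ of $B \cap [\mu,\mu+1]$ in $\R/\Z$ is compact and countable, and that its rational points are isolated. By \eqref{rules}, $t \in B$ implies $qt \in B$, and it implies $t-1 \in B$ if $t>\mu+1$.

Suppose that $t \in B$ is irrational. The classes of $q^nt$ with $q^nt \ge \mu$ lie in $\overline{B}$. Their closure is stable under multiplication by $q$ and contains no rational point. By compactness and Zorn's lemma, it contains a minimal non-empty closed stable subset $\Omega$. Being compact and countable, $\Omega$ has an isolated point $x$. By minimality, $\{q^nx \mid n \ge 1\}$ is dense in $\Omega$. So $q^nx=x$ for some $n \ge 1$, and $x$ is rational, a contradiction.
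\end{proof}

\section{Limits of thresholds}

In this section, we prove the ascending chain condition for Cartier data. Let $\cD_i=(R_i,L_i,\kappa_i,M_i,N_i,\fa_i)$, $i \in \N$, be data of level $q$ and size at most $\ell$. By \eqref{pigeon}, we have $\kappa_i(\m_i^{q(j+\ell)}L_i) \subseteq \m_i^jL_i$. So the $\kappa_i$ induce a map $\kappa_\infty:L_\infty \to L_\infty$, and $\kappa_\infty([U_i])=[\kappa_i(U_i)]$ for all submodules $U_i \subseteq L_i$. With $M_\infty=[M_i]$, $N_\infty=[N_i]$ and $\fa_\infty=[\fa_i]$, we obtain a Cartier datum $\cD_\infty$ of level $q$ and size at most $\ell$, called the \emph{limit}. By Lemma \ref{ultra basic} (1),
\begin{equation}\label{transfer}
[U_i] \subseteq N_\infty \iff U_i \subseteq N_i \text{ for almost all } i.
\end{equation}

One inequality is proved by truncation, as in \cite[Theorem 1.2]{BMS} and \cite[Section 4]{Sat1}.

\begin{prop}\label{upper}
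$\lim_\U \thr(\cD_i) \le \thr(\cD_\infty)$.
\end{prop}

\begin{proof}
Fix $j \ge 1$. The number of generators of $\fa_i+\m_i^j$ is at most the length of $R_i/\m_i^{j+1}$, which is bounded independently of $i$. For each $n$, Lemma \ref{ultra basic} (2) and \eqref{transfer} give $\nu_n(\fa_i+\m_i^j)=\nu_n(\fa_\infty+\m_\infty^j)$ for almost all $i$. By Lemma \ref{approx},
\[
\lim\nolimits_\U \thr(\cD_i) \le \lim\nolimits_\U \thr(\cD_i;\fa_i+\m_i^j)=\thr(\cD_\infty;\fa_\infty+\m_\infty^j) \le \thr(\cD_\infty)+2\ell/j.
\]
Now let $j$ tend to infinity.
\end{proof}

\begin{thm}[Theorem \ref{intro key}]\label{semicont}
$\thr(\cD_i) \ge \thr(\cD_\infty)$ for almost all $i$.
\end{thm}

\begin{proof}
We may assume that $t:=\thr(\cD_\infty)>0$. It is rational by Proposition \ref{rational}. Let $\fa_\infty$ be generated by $\mu \ge 1$ elements. After replacing all $\kappa_i$ by the same power, $s:=qt$ satisfies $s>\mu$ and $(q-1)s \in \Z$. For $i \in \N \cup \{\infty\}$, put $\psi_i(U):=\kappa_i(\fa_i^{(q-1)s}U)$, and let $T_i$ be the function $T$ attached to $\cD_i$.

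\smallskip
\textbf{Step 1.} We first work on the limit. By Proposition \ref{stable}, there is $h \ge 1$ such that $\psi_\infty^h(M_\infty)$ is the stable value of the chain. Put
\[
Q:=q^h, \qquad \Psi_i:=\psi_i^h, \qquad P_i:=\Psi_i(M_i).
\]
The operator $\Psi_i$ commutes with sums and satisfies $\Psi_i(\fb^{[Q]}U)=\fb\,\Psi_i(U)$. For $0<\epsilon \ll 1$ we have
\begin{equation}\label{on limit}
\Psi_\infty(P_\infty)=P_\infty, \qquad \kappa_\infty(P_\infty)=T_\infty(t-\epsilon) \not\subseteq N_\infty.
\end{equation}
By the Artin--Rees lemma, there is $j \ge 2\ell q$ with $M_\infty \cap \m_\infty^jL_\infty \subseteq \m_\infty^{[Q]}M_\infty$. Put $W_i:=M_i \cap \m_i^jL_i$. Then $\kappa_i(W_i) \subseteq N_i$ by \eqref{deep}, and
\begin{equation}\label{error}
\Psi_\infty([W_i]) \subseteq \Psi_\infty(\m_\infty^{[Q]}M_\infty)=\m_\infty P_\infty.
\end{equation}

\textbf{Step 2.} By Lemma \ref{ultra basic} (2), we have $[\Psi_i(U_i)]=\Psi_\infty([U_i])$, and in particular $[P_i]=P_\infty$. We apply Lemma \ref{ultra basic} (1) and \eqref{transfer} to \eqref{on limit} and \eqref{error}. For almost all $i$, this gives
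\begin{equation}\label{three}
P_i \subseteq \Psi_i(P_i)+W_i, \qquad \Psi_i(W_i) \subseteq \m_iP_i+W_i, \qquad \kappa_i(P_i) \not\subseteq N_i.
\end{equation}
In the first two inclusions we have replaced $\m_i^jL_i$ by $W_i$, which is allowed because the other terms lie in $M_i$.

\smallskip
\textbf{Step 3.} Fix $i$ satisfying \eqref{three}. We claim that
\[
P_i \subseteq \Psi_i^n(P_i)+W_i \quad \text{for every } n \ge 0.
\]
This is clear for $n=0$. If it holds for $n$, then
\[
P_i \subseteq \Psi_i(P_i)+W_i \subseteq \Psi_i^{n+1}(P_i)+\Psi_i(W_i)+W_i \subseteq \Psi_i^{n+1}(P_i)+W_i+\m_iP_i,
\]
and Nakayama's lemma gives the claim for $n+1$.

Since $\kappa_i(W_i) \subseteq N_i$ and $\kappa_i(P_i) \not\subseteq N_i$, the claim shows that $\kappa_i(\Psi_i^n(P_i)) \not\subseteq N_i$ for every $n$. But
\[
\kappa_i(\Psi_i^n(P_i)) \subseteq \kappa_i^{hn+1}(\fa_i^{(Q^n-1)s}M_i) \subseteq T_i(t-t/Q^n).
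\]
Hence $\thr(\cD_i) \ge t-t/Q^n$ for every $n$.
\end{proof}

\begin{cor}\label{ACC data}
The set of thresholds of all Cartier data of level $q$ and size at most $\ell$ is a closed subset of $\R$, is contained in $\Q$, and satisfies the ascending chain condition.
\end{cor}

\begin{proof}
By Proposition \ref{upper} and Theorem \ref{semicont}, we have $\lim_\U\thr(\cD_i)=\thr(\cD_\infty)$, so the set is closed. It lies in $\Q$ by Proposition \ref{rational}. Every term of a strictly increasing sequence is smaller than its limit, and this is excluded by Theorem \ref{semicont}.
\end{proof}

\section{Proof of Main Theorem}

In this section, we realize $F$-jumping numbers as thresholds of Cartier data. We write $\G:=K_X+\D$. In the proofs we may assume that $\fa \neq 0$.

\begin{thm}[Main Theorem]\label{main}
Let $(R,\D)$ be a pair such that $S:=\bigoplus_{j \ge 0}R(-j\G)z^j$ is a finitely generated $R$-algebra. Then each of the following sets satisfies the ascending chain condition and has closure contained in $\Q$:
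\begin{enumerate}
\item $\bigcup_{I \supseteq \m^\ell}\FJN^I(R,\D)$, for any integer $\ell \ge 1$;
\item $\FJN^I(R,\D)$, for any ideal $I \subseteq R$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{test basic} (1),
\[
M:=\bigoplus_{j \ge 1}\tau(j\G)z^j
\]
is a graded $S$-module. Take $0 \neq c \in R$ with $\Div c \ge K_X+\Supp\G$, where the support is regarded as a reduced divisor. By Lemma \ref{test basic} (4), $cM$ is an ideal of the Noetherian ring $S$. So $M$ is finitely generated. Define an additive map $\kappa:M \to M$ by
\[
\kappa(yz^j):=\begin{cases}\Tr(y)z^{j/p} & \text{if } p \mid j,\\ 0 & \text{otherwise.}\end{cases}
\]
By Lemma \ref{test basic} (2), it is well defined and surjective. It satisfies $\kappa(x^py)=x\kappa(y)$ for $x \in S$ and $y \in M$, as one checks on homogeneous elements.

Let $I \supseteq \m^\ell$. Put $\n:=\m \oplus S_{\ge 1}$ and $N:=(I \cap \tau(\G))z \oplus M_{\ge 2}$, so that $\n^\ell M \subseteq N$. The graded module $\kappa^n(\fa^{\up{tp^n}}M)$ has degree one part $\Tr^n(\fa^{\up{tp^n}}\tau(p^n\G))z$. By Lemma \ref{test basic} (3),
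\[
\tau(R,\D,\fa^t) \subseteq I \iff \kappa^n(\fa^{\up{tp^n}}M) \subseteq N \text{ for all } n.
\]
The map $\kappa$ extends to $M_\n$ by $\kappa(y/x)=\kappa(x^{p-1}y)/x$, and taking images of submodules commutes with this localization. Since $\n^\ell M \subseteq N$, containment in $N$ can be tested at $\n$. Therefore
\[
\fjn^I(R,\D;\fa)=\thr(S_\n,M_\n,\kappa,M_\n,N_\n,\fa S_\n).
\]
This datum has level $p$, and its size is bounded independently of $I$ and $\fa$. So (1) follows from Corollary \ref{ACC data}.

For (2), we may assume that $I \neq 0,R$. Take a primary decomposition $I=I_1 \cap \dots \cap I_r$ with radicals $\fp_1,\dots,\fp_r$. An ideal is contained in $I$ if and only if its localization at $\fp_j$ is contained in $I_jR_{\fp_j}$ for every $j$. Hence
\[
\fjn^I(R,\D;\fa)=\max_j\ \inf\{t \ge 0 \mid \tau(R_{\fp_j},\D_{\fp_j},(\fa R_{\fp_j})^t) \subseteq I_jR_{\fp_j}\}.
\]
If $\fa \not\subseteq \fp_j$, the $j$-th term is $0$ or $\infty$. Thus $\FJN^I(R,\D)$ is contained in the finite union $\bigcup_j\FJN^{I_jR_{\fp_j}}(R_{\fp_j},\D_{\fp_j})$. Finite generation of $S$ is preserved by localization, so (2) follows from (1).
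\end{proof}

\begin{thm}[Theorem \ref{intro uniform}]\label{uniform}
Fix $q=p^e$ with $e \ge 1$, and $\ell \ge 1$. The set of all $\fjn^I(R,\D;\fa)$ such that $\emb(R) \le \ell$, $(q-1)(K_X+\D)$ is Cartier, $I \supseteq \m^\ell$ and $\fa \subsetneq R$ satisfies the ascending chain condition, and its closure is contained in $\Q$.
\end{thm}

\begin{proof}
Write $(q-1)\G=\Div u$ and put $\kappa:=\Tr^e(u\,\cdot):R \to R$. With $u_n:=u^{(q^n-1)/(q-1)}$, we have $\kappa^n=\Tr^{en}(u_n\,\cdot)$ and $\tau(q^n\G)=u_n\tau(\G)$. By Lemma \ref{test basic} (2) and (3), $(R,R,\kappa,\tau(R,\D),I,\fa)$ is a Cartier datum of level $q$ and size at most $\ell$ with $T(t)=\tau(R,\D,\fa^t)$. Apply Corollary \ref{ACC data}.
\end{proof}

\begin{rem}
If the pair in Theorem \ref{uniform} is sharply $F$-pure, then $\kappa(R)=R$, and the threshold of $(R,R,\kappa,R,\m,\fa)$ is the $F$-pure threshold of $\fa$. So Corollary \ref{ACC data} also contains the main theorem of \cite{Sat2}.
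\end{rem}

\begin{eg}\label{veronese}
Let $k$ be a perfect field of characteristic $p$ and let $n \ge 2$ be prime to $p$. Let $R$ be the local ring at the vertex of the $n$-th Veronese subring of $k[x,y]$, and let $\D$ be the reduced toric boundary, so that $K_X+\D \sim 0$. The cover given by $k[x,y]$ is \'etale in codimension one and has degree prime to $p$. By the transformation rule for test ideals under the trace of a finite cover (\cite{ST1}), $\tau(R,\D,(x^n)^t)$ is generated by the monomials $x^ay^b \in R$ with $a>nt$ and $b>0$. Let $I$ be generated by $\m^2$ and the monomials of degree $n$ other than $x^{n-1}y$. Then $I$ has colength two, and $\fjn^I(R,\D;(x^n))=1-1/n$. Thus Theorem \ref{uniform} becomes false if we bound only the dimension.
\end{eg}

\section{Failure of the ascending chain condition on surfaces}

In this section, we prove Theorem \ref{intro surface}. Throughout, $k$ is an algebraically closed field of characteristic $p$.

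\subsection{Trace maps on a curve}

Let $C$ be a smooth projective curve of genus $\gamma$ over $k$. We denote by $\Tr_C$ the Cartier operator on rational differential forms. It does not increase orders of poles, and it preserves simple poles. If $dz \neq 0$, it sends $z^i\,dz/z$ to $z^{i/p}\,dz/z$ when $p \mid i$, and to zero otherwise. For a line bundle $\cL$, the map $\Tr_C^e$ sends rational sections of $\omega_C \otimes \cL^{p^e}$ to rational sections of $\omega_C \otimes \cL$.

Fix an effective $\Q$-divisor $\Theta$ on $C$ with $\dn{\Theta}=0$, supported at $\theta$ points, and an integer $d \ge 2\gamma+2\theta+2$. The first lemma uses the usual test for injectivity of Frobenius by differential forms (cf.\ \cite{Har}).

\begin{lem}\label{curve surj}
For every $c \ge 1$ there is $e_0$ with the following property. Let $e \ge e_0$, let $\cL$ have degree $d$, and let $P \le p^e\Theta+P'$, where $P$ and $P'$ are integral divisors and $P'$ is effective of degree at most $c$. Then
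\[
H^0(\omega_C \otimes \cL) \subseteq \Tr_C^e\bigl(H^0(\omega_C \otimes \cL^{p^e}(-P))\bigr).
\]
\end{lem}

\begin{proof}
We may assume that $P=\dn{p^e\Theta}+P'$. For $0 \le j \le e$, put $P_j:=\dn{P/p^{e-j}}$ and $\cN_j:=\cL^{-p^j}(P_j)$. If $e$ is large in terms of $\Theta$ and $c$, then $P_0=0$ and
\[
\deg\cN_j \le -p^j(d-\theta-1) \le -p^j(2\gamma+\theta+1).
\]
By Serre duality, it suffices to show that the Frobenius maps $H^1(\cN_{j-1}) \to H^1(\cN_j)$ are injective.

The coefficients of $P_j-pP_{j-1}$ lie in $[0,p-1]$. Let $\Sigma_j$ be the reduced support of $P_j$. Differentiation gives an exact sequence
\[
0 \to \cN_{j-1} \to F_*\cN_j \to F_*(\omega_C \otimes \cN_j(\Sigma_j)).
\]
So it is enough to have $\deg\cN_j+2\gamma-2+\deg\Sigma_j<0$. If $p^{e-j}>c$, this holds because $\Sigma_j \subseteq \Supp\Theta$. Otherwise $p^j \ge p^e/c$ and $\deg\Sigma_j \le \theta+c$, so it holds for large $e$.
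\end{proof}

Let $q=p^e$ be such that $(q-1)\Theta$ is integral. Suppose that we are given a line bundle $\cH$, \emph{pairwise non-isomorphic} line bundles $\cL_0,\cL_1,\dots$ of degree $d$, and isomorphisms
\begin{equation}\label{tower}
\cH \otimes \cL_{n+1} \cong \cL_n^q(-(q-1)\Theta) \subseteq \cL_n^q \qquad (n \ge 0).
\end{equation}
Put $W:=H^0(\cH)$ and $V_n:=H^0(\omega_C \otimes \cL_n)$. Each $V_n$ has dimension $h:=d+\gamma-1 \ge 1$. An element $f \in W$ defines maps
\[
\psi_f:V_{n+1} \to V_n, \qquad v \mapsto \Tr_C^e(fv).
\]

\begin{lem}\label{independent}
Suppose that $q$ is sufficiently large in terms of $C$, $\Theta$ and $d$. Let $n \neq j$, $0 \neq v \in V_{n+1}$ and $v' \in V_{j+1}$. Then every element of $V_n$ equals $\psi_f(v)$ for some $f \in W$ with $\psi_f(v')=0$.
\end{lem}

\begin{proof}
We may assume that $v' \ne 0$. In this proof, \emph{bounded} means bounded in terms of $\gamma$ and $d$. The zero divisors $(v)$ and $(v')$ have degree $2\gamma-2+d$, and they differ because $\cL_{n+1} \not\cong \cL_{j+1}$. Choose $x \in C$ with $i:=\ord_x v'-\ord_x v \neq 0$, and a rational function $z$ of degree at most $2\gamma+1$ with a simple zero at $x$. Let $Q=p^a$ be the least power of $p$ greater than $2\gamma-2+d$. The form $\alpha:=z^i\,dz/z$ has zero and polar divisors of bounded degree, and $\Tr_C^a(\alpha)=0$ since $0<|i|<Q$.

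By \eqref{tower}, $\rho:=v/v'$ is a rational section of $(\cL_n \otimes \cL_j^{-1})^q$ with divisor $(v)-(v')$. Since $\rho\alpha$ has a simple pole at $x$,
\[
w:=\Tr_C^a(\rho\alpha)
\]
is a non-zero rational section of $\omega_C \otimes (\cL_n \otimes \cL_j^{-1})^{q/Q}$. Its polar divisor has bounded degree. So does its zero divisor, because this bundle has degree $2\gamma-2$.

For a rational section $y$ of $\cL_j^{q/Q}$, define a rational section $f$ of $\cH$ by $fv'=y^Q\alpha$. Then $fv=y^Q\rho\alpha$, and hence
\[
\Tr_C^e(fv')=0, \qquad \Tr_C^e(fv)=\Tr_C^{e-a}(yw).
\]
We have $\Div f=Q\Div y+\Div\alpha-(v')-(q-1)\Theta$. Thus $f \in W$ if and only if $yw \in H^0(\omega_C \otimes \cL_n^{q/Q}(-P))$, where
\[
P:=\Div w+\left\lceil\frac{(q-1)\Theta+(v')-\Div\alpha}{Q}\right\rceil.
\]
Now $P \le p^{e-a}\Theta+P'$, where $P'$ is the sum of $\Supp\Theta$, $(v')$, the zero divisor of $w$ and the polar divisor of $\alpha$. The degree of $P'$ is bounded in terms of $\gamma$, $d$ and $\theta$, so the assertion follows from Lemma \ref{curve surj}.
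\end{proof}

\begin{prop}\label{late}
Let $q$ be as in Lemma \ref{independent}, and let $\eta$ be a non-zero linear form on $V_0$. For every $n \ge 1$ there is $f \in W$ such that $\eta \circ \psi_f^n \neq 0$ on $V_n$ and $\eta \circ \psi_f^{n+1}=0$ on $V_{n+1}$.
\end{prop}

\begin{proof}
Let $\eta_n(f)$ be the linear form $v \mapsto \eta(\psi_f^n(v))^{q^n}$ on $V_n$. Choose bases of the spaces $V_n$, and write linear forms as column vectors. There is an $h \times h$ matrix $\Phi_n(f)$, depending linearly on $f$, such that for every linear form $\zeta$ on $V_n$, the form $v \mapsto \zeta(\psi_f(v))^q$ on $V_{n+1}$ is $\Phi_n(f)\zeta^{[q]}$. Here $\zeta^{[q]}$ is obtained by raising each entry to the $q$-th power. Thus
\begin{equation}\label{recursion}
\eta_{n+1}(f)=\Phi_n(f)\,\eta_n(f)^{[q]},
\end{equation}
and the entries of $\eta_n$ are homogeneous polynomials on $W$ of degree $d_n:=(q^n-1)/(q-1)$. Let $Z_n \subseteq W$ be their common zero set. Then $\emptyset=Z_0 \subseteq Z_1 \subseteq \cdots$, and we have to show that $Z_n \neq Z_{n+1}$.

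\smallskip
\textbf{Step 1.} Let $f \in Z_{j+1} \setminus Z_j$. Since $q$-th powers have zero differential, the differential of $\eta_{j+1}$ at $f$ is $g \mapsto \Phi_j(g)\eta_j(f)^{[q]}$. Its transpose sends $v' \in V_{j+1}$ to the linear form
\begin{equation}\label{conormal}
W \ni g \mapsto \bigl(\eta_j(f)(\psi_g(v'))\bigr)^q.
\end{equation}
By Lemma \ref{independent}, this form is non-zero when $v' \neq 0$. Hence $Z_{j+1} \setminus Z_j$ is smooth of codimension $h$ at $f$, and its conormal space consists of the forms \eqref{conormal}.

\smallskip
\textbf{Step 2.} We show that for $j<n$, the function $\det\Phi_n$ does not vanish identically on any component $Z$ of $Z_{j+1} \setminus Z_j$. Suppose that it does, and take $f \in Z$ where the rank of $\Phi_n|_Z$ is maximal. Near $f$, the kernel of $\Phi_n|_Z$ is a non-zero vector bundle. Choose a local section $u$ of it with $u(f) \neq 0$, and a non-zero row vector $v \in V_{n+1}$ with $v\,\Phi_n(f)=0$. Differentiating $\Phi_nu=0$ along $Z$ and multiplying by $v$, we get $v\,\Phi_n(g)\,u(f)=0$ for all $g$ in the tangent space of $Z$ at $f$.

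Write $u(f)=\zeta^{[q]}$ with $\zeta$ a non-zero linear form on $V_n$. By Step 1, there is $v' \in V_{j+1}$ such that
\[
\zeta(\psi_g(v))^q=\bigl(\eta_j(f)(\psi_g(v'))\bigr)^q \quad \text{for all } g \in W.
\]
This contradicts Lemma \ref{independent}, which provides $g$ with $\zeta(\psi_g(v)) \ne 0$ and $\psi_g(v')=0$.

\smallskip
\textbf{Step 3.} By Steps 1 and 2, the cone $Z_n$ has codimension $h$, and $Z_n \cap \{\det\Phi_n=0\}$ has codimension greater than $h$. Lemma \ref{independent} also shows that $\dim W \ge 2h>h$. So there is a linear subspace $\Lambda \cong \PP^h$ of the projective space of lines in $W$ on which $\eta_n$ has finitely many zeros, and such that $\Phi_n$ is invertible at each of them.

Suppose that $Z_{n+1}=Z_n$. By \eqref{recursion}, the $h$ entries of $\eta_{n+1}$ and the $h$ entries of $\eta_n^{[q]}$ then define the same finite subscheme of $\Lambda$. By B\'ezout's theorem, its length is both $(qd_n+1)^h$ and $(qd_n)^h$, a contradiction.
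\end{proof}

\subsection{Construction of ascending chains}

Let $(R,\D)$ be a two-dimensional pair with residue field $k$, and let $\pi:Y \to X$ be a log resolution (\cite{Lip}) with reduced exceptional divisor $E$. For a $\Q$-divisor $\G'$ on $X$, the numerical pullback $\pi^*\G'$ is the unique $\Q$-divisor with pushforward $\G'$ and degree zero on every component of $E$. It preserves effectivity, and $\pi^*\Div g=\Div_Y g$. Choose $K_Y$ with $\pi_*K_Y=K_X$ so that $\Tr$ restricts to the trace of Frobenius on $\sO_Y(K_Y)$. We use three facts.
\begin{enumerate}
\item[(F1)] $H^1(Y,\sO_Y(K_Y+H))=0$ for every integral divisor $H$ of non-negative degree on each component of $E$ (\cite[Theorem 10.4]{Kol}).
\item[(F2)] For a component $C$ of $E$, the map $\Tr$ preserves $\sO_Y(K_Y+C)$ and induces $\Tr_C$ on $\sO_Y(K_Y+C)|_C \cong \omega_C$. This is the compatibility of the trace with residues (cf.\ \cite{Sch1}).
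\item[(F3)] $\tau(\G',f^s) \subseteq H^0(Y,\sO_Y(K_Y-\dn{\pi^*\G'+s\Div_Yf}))$ for $0 \ne f \in R$ and $s \ge 0$.
\end{enumerate}
To see (F3), take $c$ with $\Div_Yc \ge -K_Y$ in Proposition-Definition \ref{formula}, and apply \eqref{trace} on $Y$.

\begin{thm}[Theorem \ref{intro surface} (1)]\label{surface}
Put $\G=K_X+\D$ and $G=\pi^*\G$. Suppose that $G|_C \not\sim_\Q 0$ for some component $C$ of $E$. Then there are an $\m$-primary ideal $I$, an integer $r \ge 1$, a power $q>1$ of $p$ and elements $f_n \in \m$ such that
\[
\frac{1-q^{1-n}}{r} \le \fjn^I(R,\D;(f_n))<\frac{1}{r} \qquad (n \ge 1).
\]
In particular, a subsequence of these numbers is strictly increasing.
\end{thm}

\begin{proof}
For a $\Q$-divisor $B$ on $Y$ whose coefficient along $C$ is an integer, put
\[
\cM(B):=\sO_Y(K_Y+C-\dn{B}), \quad M(B):=H^0(Y,\cM(B)), \quad V(B):=H^0(C,\cM(B)|_C).
\]
By (F2), $\Tr^j$ maps $\cM(p^jB)$ to $\cM(B)$. The induced map on $C$ is the inclusion given by the effective divisor $(\dn{p^jB}-p^j\dn{B})|_C$, followed by $\Tr_C^j$. In particular it is non-zero as a map of sheaves.

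\smallskip
\textbf{Step 1.} We choose the numerical data. Let $A_0$ be an integral exceptional divisor with $-A_0$ ample. All its coefficients along $E$ are positive. Take an exceptional $\Q$-divisor $A$ such that $D:=G+A$ has an integer coefficient along $C$, and a coefficient outside $\Z[1/p]$ along every other component of $E$. Take $b \ge 0$ such that the denominators of $p^bG$ and $p^bA$ are prime to $p$. Since $\pi$ is a log resolution, $\Theta:=\{p^bD\}|_C$ satisfies $\dn{\Theta}=0$. Let $\gamma$ and $\theta$ be as in the previous subsection.

Adding a multiple of $A_0$ to $A$ changes neither $b$ nor $\Theta$. After adding a large multiple, we may assume that
\begin{itemize}
\item $-A$ and $-\dn{p^bD}$ are ample, and $A$ has positive coefficients along $E$,
\item $d:=-\dn{p^bD} \cdot C \ge 2\gamma+2\theta+2$, and
\item the map $\Tr^b:V(p^bD) \to V(D)$ is non-zero.
\end{itemize}
For the last point, note that adding $jA_0$ twists the non-zero map $F^b_*(\cM(p^bD)|_C) \to \cM(D)|_C$ by $\sO_C(-jA_0)$, so its source becomes globally generated. Choose a linear form $\lambda$ on $V(D)$ such that the linear form $\eta:v \mapsto \lambda(\Tr^b(v))^{p^b}$ on $V(p^bD)$ is non-zero.

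Next take $q=p^e$ such that $rG$ and $rA$ are integral, where $r:=p^b(q-1)$. Put $\cH:=\sO_Y(-rA)|_C$ and $J:=H^0(Y,\sO_Y(-rA)) \subseteq \m$. We take $q$ so large that Lemma \ref{independent} applies, that $J \to W=H^0(\cH)$ is surjective, and that
\begin{equation}\label{J small}
J \subseteq \tau(R,\{p^b\G\}).
\end{equation}
The surjectivity holds for large $q$ by (F1). As for \eqref{J small}, the right hand side is trivial in codimension one, so it contains a power of $\m$. The algebra $\bigoplus_jH^0(Y,\sO_Y(-jA_0))$ is finitely generated and its pieces of positive degree lie in $\m$. Hence $J$ lies in any given power of $\m$ when $r$ is large.

\smallskip
\textbf{Step 2.} We choose $I$ and the functions $f_n$. Put $d_n=(q^n-1)/(q-1)$ and
\[
B_n:=p^b(q^nG+A)=p^bD+d_nrG, \qquad \cL_n:=\sO_Y(-\dn{B_n})|_C.
\]
Then $\{B_n\}=\{p^bD\}$ and $B_{n+1}+rA=qB_n$. This gives isomorphisms \eqref{tower}, and $V_n=V(B_n)$. The bundles $\cL_n$ have degree $d$, and they are pairwise non-isomorphic because $G|_C \not\sim_\Q 0$. By (F1), the restriction maps $M(B_n) \to V_n$ are surjective. For $f \in J$, the map $\Tr^e(f\,\cdot):M(B_{n+1}) \to M(B_n)$ induces $\psi_{f|_C}:V_{n+1} \to V_n$.

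The module $\fb:=M(D)$ is contained in $R(K_X-\dn{\G})$, so it is an ideal of $R$. Let $\fb' \supseteq \m\fb$ be the kernel of $\fb \to V(D) \xrightarrow{\lambda} k$. By the Artin--Rees lemma, there is $c \ge 1$ with $\m^c \cap \fb \subseteq \m\fb$. Then
\[
I:=\fb'+\m^c
\]
is $\m$-primary, and $I \cap \fb=\fb'$. For $n \ge 1$, let $f=f_n \in J$ be a lift of an element of $W$ given by Proposition \ref{late}. The composite $M(B_n) \to M(B_0) \to M(D)$ is $\Tr^{b+en}(f^{d_n}\,\cdot)$, so the choice of $f$ means that
\begin{equation}\label{kill}
\Tr^{b+en}\bigl(f^{d_n}M(B_n)\bigr) \not\subseteq I, \qquad \Tr^{b+e(n+1)}\bigl(f^{d_{n+1}}M(B_{n+1})\bigr) \subseteq I.
\end{equation}

\textbf{Step 3.} We prove the lower bound. We have $M(B_n) \subseteq R(K_X-\dn{p^bq^n\G})$ and $\{p^bq^n\G\}=\{p^b\G\}$. By \eqref{J small} and Lemma \ref{test basic} (4), it follows that $fM(B_n) \subseteq \tau(p^bq^n\G)$. Lemma \ref{test basic} (3) now gives
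\[
\Tr^{b+en}\bigl(f^{d_n}M(B_n)\bigr) \subseteq \tau(\G,f^t), \qquad t:=\frac{d_n-1}{p^bq^n}=\frac{1-q^{1-n}}{r}.
\]
By \eqref{kill}, we get $\fjn^I(R,\D;(f)) \ge t$.

\smallskip
\textbf{Step 4.} We prove the upper bound. The only component of $E$ along which $B_{n+1}$ has an integer coefficient is $C$. Hence $\dn{B_{n+1}-\epsilon p^bA}=\dn{B_{n+1}}-C$ for $0<\epsilon \ll 1$. Put $s:=(1-\epsilon)/(q-1)$. Since $\Div_Yf \ge rA$, we have $p^bq^{n+1}G+s\Div_Yf \ge B_{n+1}-\epsilon p^bA$. By (F3),
\[
\tau(p^bq^{n+1}\G,f^s) \subseteq M(B_{n+1}).
\]
Put $t':=(d_{n+1}+s)/(p^bq^{n+1})=(1-\epsilon q^{-n-1})/r$. By Lemma \ref{test basic} (1), (2) and \eqref{kill},
\[
\tau(\G,f^{t'})=\Tr^{b+e(n+1)}\bigl(f^{d_{n+1}}\tau(p^bq^{n+1}\G,f^s)\bigr) \subseteq I.
\]
Therefore $\fjn^I(R,\D;(f)) \le t'<1/r$.
\end{proof}

\begin{cor}[Theorem \ref{intro surface} (2)]\label{tree}
Suppose that the dual graph of $E$ is a tree. Then $\FJN^I(R,\D)$ satisfies the ascending chain condition for every $\m$-primary ideal $I$ if and only if $K_X+\D$ is $\Q$-Cartier.
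\end{cor}

\begin{proof}
If $K_X+\D$ is $\Q$-Cartier, apply Theorem \ref{main}. Conversely, assume the ascending chain condition for every $\m$-primary $I$. By Theorem \ref{surface}, there is $j \ge 1$ such that $jG$ is integral and $\cN:=\sO_Y(jG)$ is trivial on each component of $E$. As the dual graph is a tree, $\cN|_E$ is trivial. Pulling back by Frobenius, we see that $\cN^{p^a}$ is trivial on the scheme $p^aE$ for every $a$.

Choose an exceptional divisor $Z \ge E$ with $-Z-K_Y$ ample, and $a$ with $p^aE \ge Z$. By (F1), $H^1(Y,\cN^{p^a}(-Z))=0$. So a trivialization of $\cN^{p^a}|_Z$ lifts to a global section. This section has no zero on $E$, and hence none on $Y$, since $Y$ is proper over the local scheme $X$. Thus $p^ajG$ is principal, and so is its pushforward $p^aj(K_X+\D)$.
\end{proof}

\begin{eg}\label{cone}
Suppose that $k$ is not algebraic over $\mathbb{F}_p$. Let $C$ be a smooth projective curve of genus at least two, and let $\xi$ be a divisor of degree zero on $C$ whose class is not torsion. Let $R$ be the local ring at the vertex of $\bigoplus_{j \ge 0}H^0(C,\sO_C(j(K_C+\xi)))$. It has a resolution with the single exceptional curve $C$, and $C|_C \sim -K_C-\xi$. By adjunction, $\pi^*K_X=K_Y+2C$ and $(\pi^*K_X)|_C \sim -\xi$. Hence $\FJN^I(R,0)$ fails the ascending chain condition for some $\m$-primary ideal $I$.
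\end{eg}

For two-dimensional pairs with algebraically closed residue field, Theorems \ref{main} and \ref{surface} leave one case undecided. It can occur only if the dual graph contains a cycle.

\begin{ques}
Suppose that $K_X+\D$ is not $\Q$-Cartier, but that $\pi^*(K_X+\D)|_C \sim_\Q 0$ for every exceptional curve $C$. Does $\FJN^I(R,\D)$ satisfy the ascending chain condition for every $I$?
\end{ques}

\end{document}
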